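\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{define}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{A Short Proof of the Consistency Properties of Model Selection Criteria for General Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yonekura, Beskos and Singh showed that, among nested hidden Markov models on general state spaces, BIC and the evidence are strongly consistent while AIC is inconsistent. We give a short, self-contained proof of these results, under weaker smoothness and moment conditions. It rests on one Gaussian upper bound for the likelihood ratio, obtained from the maximal inequality for a supermartingale. The proof needs no convergence of the observed information, no Law of the Iterated Logarithm and no Laplace expansion.
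\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) describes a time series as a noisy record of an unobserved Markov chain; see \citet{capp:05} and \citet{douc:14} for theory and applications. When several such models compete, the choice is commonly made by AIC \citep{akai:74}, BIC \citep{schw:78} or the evidence \citep{kass:95}. A basic question about each rule is whether it settles on the smallest correct model as data accumulate.

The classical answer expands the log-likelihood around its maximiser and applies the Law of the Iterated Logarithm (LIL) to the score \citep{hann:79,nish:88}. \citet{ybs}, henceforth YBS, carried this out for HMMs on general state spaces. In that setting the route is long. It requires a uniform law of large numbers, a geometric rate for a stationary approximation of the score, and the a.s.\ locally uniform convergence of the observed information \citep[Theorem~13.24]{douc:14}. The evidence also calls for a fourth-order Laplace expansion. \citet{fuh:26} treat a wider class of models under drift conditions, using Markovian iterated function systems and again a Laplace approximation.

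Other work avoids expansions. Coding inequalities compare the maximised likelihood with a mixture \citep{fine:90,gass:03,cham:09}, but they lose a multiple of $\log n$, which is too much for BIC. \citet{vanh:11} and \citet{gass:13} reach the order $\log\log n$, for Markov chains and i.i.d.\ data respectively, through maximal inequalities under bracketing entropy conditions.

This paper reproves the main results of YBS, their Propositions 9--11, in two steps.
\begin{itemize}
\item[(i)] We show that the likelihood ratio lies below $\exp(-cn|\theta-\theta_*|^2)$ on the whole parameter space, up to a random factor that is tight and a.s.\ $\mathcal{O}(\log^4 n)$. Maximising this bound gives strong consistency of BIC, and integrating it gives strong consistency of the evidence.
\item[(ii)] We show that a short final stretch of data can raise the maximised likelihood of a larger model by any prescribed amount, without helping the smallest correct one. Thus AIC errs infinitely often w.p.~1, and its error probability does not vanish.
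\end{itemize}
Every fact about HMMs that we use is proved below. From outside we take only textbook ergodic theory and martingale theory.

Several ingredients are borrowed. Propositions \ref{prop:split}--\ref{prop:clt} are essentially known, and their proofs follow ideas of \citet{lero:92}, \citet{loui:82} and \citet{douc:04}. Bounds of the form given in Proposition~\ref{prop:aff} underlie the method of \citet{ibra:81}. Integrals of the square root of the likelihood ratio appear in \citet{walk:01} and \citet{walk:04}, and iterated-logarithm bounds from mixture martingales in \citet{robb:70}. Our contribution is the short derivation of Proposition~\ref{prop:aff}, its use in Theorem~\ref{th:env}, and the argument for AIC.

Section~\ref{sec:no} collects bounds that hold for any stationary ergodic data. Section~\ref{sec:yes} assumes a correct model and proves the Gaussian bound. Section~\ref{sec:crit} defines the criteria, Section~\ref{sec:main} proves the main results, and Section~\ref{sec:final} closes with some remarks.

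\section{Likelihood Bounds under No-Model-Correctness}
\label{sec:no}

The hidden chain $\{x_i\}$ has initial density $\eta$ and transition density $q_\theta(x'|x)$, both w.r.t.\ a probability measure $\mu$ on a Polish space. Given the chain, the observations are independent, with densities $g_\theta(y|x_i)$ w.r.t.\ a measure $\nu$ on a second Polish space. The parameter is $\theta\in\Theta\subset\RR^d$, and $\eta$ does not depend on it. The likelihood of $y_{0:n-1}=(y_0,\ldots,y_{n-1})$ is
\begin{equation}
\label{eq:lik}
p_\theta(y_{0:n-1})=\int \eta(x_0)g_\theta(y_0|x_0)\prod_{i=1}^{n-1}q_\theta(x_i|x_{i-1})g_\theta(y_i|x_i)\,\mu^{\otimes n}(dx_{0:n-1}),
\end{equation}
and $\ell_n(\theta)$ is its logarithm. The same formula defines $p_\theta$ on any other window of data. The symbols $\PP$, $\EE$ refer to the law of the data. We write $\tau$ for the shift, so that $y_i\circ\tau=y_{i+1}$, and $\FF_n=\sigma(y_{0:n-1})$.

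\begin{assumption}
\label{ass:basic}
The data $\{y_i\}_{i\in\mathbb{Z}}$ are stationary and ergodic. The set $\Theta$ is compact, and $q_\theta(x'|x)$, $g_\theta(y|x)$ are continuous in $\theta$.
\end{assumption}

\begin{assumption}
\label{ass:mix}
All values of $q_\theta$ and of $\eta$ lie in an interval $[\sigma^-,\sigma^+]$, where $0<\sigma^-<\sigma^+<\infty$.
\end{assumption}

\noindent We set $\kappa=\sigma^+/\sigma^-$ and $\rho=1-1/\kappa$. The condition on $\eta$ is automatic under model correctness (Assumption~\ref{ass:cor}), since $\eta$ is then an invariant density.

\begin{assumption}
\label{ass:mom}
We have $b^+:=\sup_{\theta,x,y}g_\theta(y|x)<\infty$ and $\EE|\log b^-(y_0)|<\infty$, where $b^-(y)=\inf_\theta\int g_\theta(y|x)\mu(dx)$.
\end{assumption}

\begin{prop}
\label{prop:split}
Under Assumptions \ref{ass:basic}--\ref{ass:mom}, for all $\theta$ and all $s,m\ge1$,
\begin{equation}
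\label{eq:split}
\kappa^{-1}p_\theta(y_{s:s+m-1})\le p_\theta(y_{s:s+m-1}|y_{0:s-1})\le\kappa\,p_\theta(y_{s:s+m-1}).
\end{equation}
Moreover, $\ell_n$ is a.s.\ continuous and $\EE\sup_\theta|\ell_n(\theta)|<\infty$.
\end{prop}

\begin{proof}
The density of $x_s$ given $y_{0:s-1}$ is an average of the densities $q_\theta(\cdot|x)$, so it takes values in $[\sigma^-,\sigma^+]$. It is therefore within a factor $\kappa$ of $\eta$, which gives \eqref{eq:split}. Likewise $\sigma^-b^-(y_i)\le p_\theta(y_i|y_{0:i-1})\le b^+$, which gives integrability. Continuity follows from bounded convergence in \eqref{eq:lik}.
\end{proof}

By \eqref{eq:split}, the sequence $\EE\,\ell_n(\theta)+\log\kappa$ is subadditive, so $\ell(\theta)=\lim_n n^{-1}\EE\,\ell_n(\theta)$ exists. It is the Ces\`aro limit of $\EE\log p_\theta(y_0|y_{-i:-1})$. By dominated convergence it thus equals the function $\EE\log p_\theta(y_0|y_{-\infty:-1})$ used in YBS.

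\begin{assumption}
\label{ass:id}
The function $\ell$ has a unique maximiser $\theta_*$.
\end{assumption}

\noindent We translate the parameter so that $\theta_*=0$, and write
\[
\Lambda_n(\theta)=\ell_n(\theta)-\ell_n(0),\qquad Z_n(\theta)=e^{\Lambda_n(\theta)},\qquad Z_0=1.
\]
Applying \eqref{eq:split} at $\theta$ and at $0$ gives
\begin{equation}
\label{eq:add}
|\Lambda_{s+m}(\theta)-\Lambda_s(\theta)-\Lambda_m(\theta)\circ\tau^s|\le2\log\kappa .
\end{equation}

\begin{prop}
\label{prop:far}
Under Assumptions \ref{ass:basic}--\ref{ass:id}, for each $r>0$ there is $\gamma>0$ such that, w.p.~1, $\sup_{|\theta|\ge r}\Lambda_n(\theta)\le-\gamma n$ for all large $n$.
\end{prop}

\begin{proof}
Fix $\theta\ne0$. Since $\ell(\theta)<\ell(0)$, there is $m$ with $\EE\Lambda_m(\theta)+2\log\kappa<0$. By dominated convergence, $\theta$ has a neighbourhood $O$ such that the variables $X_n=\sup_O\Lambda_n+2\log\kappa$ satisfy $\EE X_m<0$. They are integrable, and $X_{s+t}\le X_s+X_t\circ\tau^s$ by \eqref{eq:add}. The subadditive ergodic theorem \citep{king:68} gives $X_n/n\to\inf_t\EE X_t/t<0$ w.p.~1. Finitely many such neighbourhoods cover $\{\theta\in\Theta:|\theta|\ge r\}$.
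\end{proof}

We turn to parameters near $0$. Let $B(r)$ be the open ball of radius $r$ about $0$. Matrices carry the operator norm, and $\preceq$ is the positive semi-definite order.

\begin{assumption}
\label{ass:smooth}
On some ball $B(r_0)\subset\Theta$, the densities $q_\theta$, $g_\theta$ are twice continuously differentiable in $\theta$. There is a function $G$ with $\bar H:=\EE\,G(y_0)^2<\infty$ such that, w.p.~1, for all $\theta\in B(r_0)$ and all $x,x'$,
\[
|\nabla^j\log q_\theta(x'|x)|+|\nabla^j\log g_\theta(y_0|x')|\le G(y_0)^j,\qquad j=1,2.
\]
\end{assumption}

\noindent Put $H_n=\sum_{i<n}G(y_i)^2$, so that $H_n/n\to\bar H$ w.p.~1. Define also
\[
\xi_i=\nabla\log[\,q_\theta(x_i|x_{i-1})\,g_\theta(y_i|x_i)\,],
\]
with the factor $q_\theta$ omitted when $i$ is the first index of the window.

\begin{prop}
\label{prop:hess}
Under Assumptions \ref{ass:basic}--\ref{ass:smooth} the following hold w.p.~1.
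\begin{itemize}
\item[(i)] If $i\le j$, and $f$, $f'$ are bounded functions of $x_{0:i}$ and $x_{j:n-1}$ respectively, then $|\Cov_\theta(f,f'\,|\,y_{0:n-1})|\le2\rho^{j-i}\|f\|_\infty\|f'\|_\infty$.
\item[(ii)] On $B(r_0)$ we have $-H_nI\preceq\nabla^2\ell_n\preceq6\kappa H_nI$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Given $y_{0:n-1}$, the hidden path is a Markov chain. With $\psi_t(x')=p_\theta(y_{t:n-1}|x_t=x')$, its transition density at time $t$ is
\[
\frac{q_\theta(x'|x)\psi_t(x')}{\int q_\theta(u|x)\psi_t(u)\mu(du)}\ \ge\ \frac1\kappa\,\frac{\psi_t(x')}{\int\psi_t\,d\mu}.
\]
The right side is $1/\kappa$ times a probability density free of $x$, so each step contracts oscillations by the factor $\rho$. Hence $\EE_\theta[f'|x_{0:i},y_{0:n-1}]$ has oscillation at most $2\rho^{j-i}\|f'\|_\infty$ in $x_{0:i}$, and the claim follows.

(ii) Assumption~\ref{ass:smooth} allows us to differentiate \eqref{eq:lik} twice under the integral. This gives the identities of Fisher and Louis,
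\begin{align*}
\nabla\ell_n&=\EE_\theta\Big[\sum_{i<n}\xi_i\,\Big|\,y_{0:n-1}\Big],\\
\nabla^2\ell_n&=\EE_\theta\Big[\sum_{i<n}\nabla\xi_i\,\Big|\,y_{0:n-1}\Big]+\Cov_\theta\Big(\sum_{i<n}\xi_i\,\Big|\,y_{0:n-1}\Big).
\end{align*}
In the second line, the expectation has norm at most $H_n$ and the covariance is non-negative definite. By (i), and since $\sum_{t\ge0}\rho^t=\kappa$, the covariance is at most
\[
H_n+4\sum_{i<j<n}\rho^{j-i-1}G(y_i)G(y_j)\le(1+4\kappa)H_n
\]
in every unit direction.
\end{proof}

Let $S_n=\nabla\ell_n(0)$ be the score. Part (ii) gives, for $\theta\in B(r_0)$,
\begin{equation}
\label{eq:taylor}
\theta^\top S_n-\tfrac12H_n|\theta|^2\ \le\ \Lambda_n(\theta)\ \le\ \theta^\top S_n+3\kappa H_n|\theta|^2 .
\end{equation}
The lower bound on the Hessian also prevents narrow peaks. Suppose that $\nabla^2f\succeq-HI$, with $H\ge0$, on the ball of radius $t$ about $\theta\in\RR^d$. Then $f(\theta+u)\ge f(\theta)+u^\top\nabla f(\theta)-Ht^2/2$ for $|u|<t$. The linear term averages to zero over the ball, so Jensen's inequality yields
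\begin{equation}
\label{eq:mean}
e^{f(\theta)}\le\frac{e^{Ht^2/2}}{\omega_d\,t^d}\int_{|u|<t}e^{f(\theta+u)}\,du,
\end{equation}
where $\omega_d$ is the volume of the unit ball.

\section{Likelihood Bounds under Model-Correctness}
\label{sec:yes}

\begin{assumption}
\label{ass:cor}
The data are the observations of the stationary HMM $\{x_i,y_i\}_{i\in\mathbb{Z}}$ with parameter $\theta_*=0$, and $\eta$ is the invariant density of its hidden chain.
\end{assumption}

\noindent Now $\EE[Z_{n+1}(\theta)/Z_n(\theta)\,|\,\FF_n]\le\int p_\theta(y|y_{0:n-1})\nu(dy)=1$. Thus $Z_n(\theta)$ and $\sqrt{Z_n(\theta)}$ are non-negative supermartingales. Also, \eqref{eq:split} at $\theta=0$ gives
\begin{equation}
\label{eq:cond}
\PP(\tau^{-s}A\,|\,\FF_s)\ge\PP(A)/\kappa,\qquad A\in\FF_m .
\end{equation}

\begin{prop}
\label{prop:clt}
Under Assumptions \ref{ass:basic}--\ref{ass:cor}, the variables $h^{(m)}=\nabla\log p_\theta(y_0|y_{-m:-1})|_{\theta=0}$ converge in $L_2$ to a limit $h$, and
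\[
S_n/\sqrt n\Rightarrow N_d(0,\JJ),\qquad \JJ:=\EE[hh^\top].
\]
\end{prop}

\begin{proof}
By Fisher's identity, with the $\xi_j$ evaluated at $\theta=0$,
\begin{equation}
\label{eq:series}
h^{(m)}=\EE[\xi_0|y_{-m:0}]+\sum_{j=-m}^{-1}\big\{\EE[\xi_j|y_{-m:0}]-\EE[\xi_j|y_{-m:-1}]\big\}.
\end{equation}
Observing $y_0$ reweights the conditional law of $x_{-m:-1}$ by $w=p_0(y_0|x_{-1})/p_0(y_0|y_{-m:-1})\le\kappa$. The $j$-th term of the sum is therefore the covariance of $\xi_j$ and $w$ given $y_{-m:-1}$, with $y_0$ held fixed. By Proposition~\ref{prop:hess}(i), its norm is at most
\begin{equation}
\label{eq:dom}
2\kappa\rho^{|j|-1}G(y_j).
\end{equation}
Each term of \eqref{eq:series} converges in $L_2$ as $m\to\infty$, by martingale convergence. The bounds \eqref{eq:dom} are summable in $L_2$, so $h^{(m)}$ converges.

Next, $S_n$ is a martingale. Indeed, for small $\theta$ with rational coordinates, \eqref{eq:taylor} and $e^z\ge1+z$ give
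\[
Z_n(\theta)\ge\EE[Z_{n+1}(\theta)|\FF_n]\ge1+\theta^\top\EE[S_{n+1}|\FF_n]-\tfrac12|\theta|^2\,\EE[H_{n+1}|\FF_n].
\]
Since $Z_n(\theta)=1+\theta^\top S_n+o(|\theta|)$, this forces $\EE[S_{n+1}|\FF_n]=S_n$.

The increments $D_i=S_{i+1}-S_i=h^{(i)}\circ\tau^i$ satisfy $\|D_i-h\circ\tau^i\|_2\to0$. Hence the $|D_i|^2$ are uniformly integrable, and the ergodic theorem gives $n^{-1}\sum_{i<n}D_iD_i^\top\to\JJ$ in $L_1$. For martingale increments, these two properties imply the stated limit \citep[Theorem~3.2]{hall:80}.
\end{proof}

The limit of \eqref{eq:series} is the series by which YBS define their stationary score increment, so $\JJ$ is their matrix $\JJ_{\theta_*}$.

\begin{assumption}
\label{ass:non}
$\JJ$ is positive definite.
\end{assumption}

\noindent Assumptions \ref{ass:basic}--\ref{ass:non} are Assumptions 1--9 of YBS, regrouped, with their moment of order $2+\delta$ lowered to order $2$.

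The next result replaces all analysis of the curvature of $\ell_n$. Over a block of length $|\theta|^{-2}$, the likelihood ratio has a fixed chance of being large. Its mean is at most one, so its square root loses a fixed fraction of its mean on every block.

\begin{prop}
\label{prop:aff}
Under Assumptions \ref{ass:basic}--\ref{ass:non} there are $a>0$ and $0<r\le r_0/2$ such that
\[
\EE\sqrt{Z_n(\theta)}\le2e^{-3an|\theta|^2},\qquad \theta\in B(2r),\quad n\ge1 .
\]
\end{prop}

\begin{proof}
For $\theta\ne0$ put $m=\lceil|\theta|^{-2}\rceil$. Along any sequence $\theta\to0$ with $\theta/|\theta|\to v$, Proposition~\ref{prop:clt} gives
\[
\theta^\top S_m-\tfrac12H_m|\theta|^2\Rightarrow N(-\bar H/2,\,v^\top\JJ v).
\]
This law charges every half-line. By \eqref{eq:taylor} and compactness of the unit sphere, there are $\alpha\in(0,1]$ and $0<r\le\min(r_0,1)/2$ such that
\[
\PP\big(Z_m(\theta)>4\kappa^2\big)\ge\alpha,\qquad0<|\theta|<2r .
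\]
Fix such a $\theta$, and for $s\ge0$ let $\zeta=Z_{s+m}(\theta)/Z_s(\theta)$. Then $\EE[\zeta|\FF_s]\le1$, while \eqref{eq:add} and \eqref{eq:cond} give $\PP(\zeta>4\,|\,\FF_s)\ge\alpha/\kappa$. Since
\[
2\sqrt\zeta=1+\zeta-(\sqrt\zeta-1)^2\le1+\zeta-\mathbf 1\{\zeta>4\},
\]
we get $\EE[\sqrt\zeta\,|\,\FF_s]\le1-\beta$, where $\beta=\alpha/(2\kappa)\le1/2$. Apply this to the $\lfloor n/m\rfloor$ complete blocks, and the supermartingale property to the remainder. As $m\le2|\theta|^{-2}$,
\[
\EE\sqrt{Z_n(\theta)}\le e^{-\beta\lfloor n/m\rfloor}\le2e^{-\beta n|\theta|^2/2}.
\]
Take $a=\beta/6$.
\end{proof}

\begin{theorem}
\label{th:env}
Under Assumptions \ref{ass:basic}--\ref{ass:non} there are $c>0$ and $\FF_n$-measurable variables $V_n\ge0$ such that
\begin{equation}
\label{eq:env}
\Lambda_n(\theta)\le V_n-cn|\theta|^2\qquad\text{for all }\theta\in\Theta,
\end{equation}
the sequence $\{V_n\}$ is tight, and $V_n\le4\log\log n+\mathcal{O}(1)$ w.p.~1.
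\end{theorem}

\begin{proof}
Take $a$, $r$ from Proposition~\ref{prop:aff}, and $\gamma$ from Proposition~\ref{prop:far} for this $r$. Set
\[
c=\min\big\{2a,\ \gamma/\max_\Theta|\theta|^2\big\},\qquad V_n=\max_\Theta\{\Lambda_n(\theta)+cn|\theta|^2\}.
\]
W.p.~1, for large $n$ the expression being maximised is non-positive outside $B(r)$. So only $B(r)$ needs attention.

For fixed $N\ge r^{-2}$, the process
\[
W_{N,n}=N^{d/2}\int_{B(2r)}\sqrt{Z_n(\theta)}\,e^{2aN|\theta|^2}\,d\theta,\qquad n\ge N,
\]
is a non-negative supermartingale. By Proposition~\ref{prop:aff}, $\EE W_{N,N}\le C:=2\int_{\RR^d}e^{-a|u|^2}du$. The maximal inequality gives
\begin{equation}
\label{eq:ville}
\PP\Big(\sup_{n\ge N}W_{N,n}>z\Big)\le C/z,\qquad z>0 .
\end{equation}
Now apply \eqref{eq:mean} to $f(\theta)=\Lambda_n(\theta)/2+2aN|\theta|^2$, with $H=H_n/2$ and $t=N^{-1/2}\le r$. For $N\le n\le2N$ and $\theta\in B(r)$ we obtain
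\[
\Lambda_n(\theta)+cn|\theta|^2\le2f(\theta)\le\frac{H_{2N}}{2N}+2\log\frac{W_{N,n}}{\omega_d}.
\]
The first term on the right converges w.p.~1. Taking $N=n$ in \eqref{eq:ville} proves tightness. Taking $N=2^j$ and $z=j^2$, the Borel--Cantelli lemma shows that, w.p.~1, $\sup_{n\ge2^j}W_{2^j,n}\le j^2$ for all large $j$. The choice $j=\lfloor\log_2n\rfloor$ gives the a.s.\ bound.
\end{proof}

\section{Model Selection Criteria for Nested HMMs}
\label{sec:crit}

Consider models $\MM_1\subset\cdots\subset\MM_{\bar k}$ with compact parameter spaces $\Theta_k\subset\RR^{d_k}$, where $d_1<\cdots<d_{\bar k}$. As in YBS, $\Theta_{k+1}$ is the product of $\Theta_k$ with a set of additional coordinates, and $\MM_k$ is recovered by freezing these. We may thus view each $\Theta_k$ as a compact slice of $\Theta:=\Theta_{\bar k}$.

\begin{assumption}
\label{ass:nest}
Assumptions \ref{ass:basic}--\ref{ass:non} hold for the largest model $\MM_{\bar k}$.
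\end{assumption}

\noindent All earlier notation now refers to this model. Let $k^*$ be the least $k$ with $\theta_*=0\in\Theta_k$. By Assumption~\ref{ass:id}, $\MM_{k^*}$ is the smallest correct model. For $k\ge k^*$ we have $\Theta_k=\Theta\cap(\RR^{d_k}\times\{0\})$. The sets $\Theta_k$ with $k<k^*$ all lie at distance at least some $\delta>0$ from $0$.

With $\pi_k$ a prior density on $\Theta_k$, the criteria are
\begin{gather*}
\mathrm{AIC}_n(k)=-2\max_{\Theta_k}\ell_n+2d_k,\qquad
\mathrm{BIC}_n(k)=-2\max_{\Theta_k}\ell_n+d_k\log n,\\
\mathrm{Ev}_n(k)=\int_{\Theta_k}e^{\ell_n(\theta)}\pi_k(\theta)\,d\theta .
\end{gather*}
One selects an index $\hat k_n$ that minimises AIC or BIC, or that maximises the evidence Ev.

\begin{assumption}
\label{ass:prior}
Each $\pi_k$ is bounded, and $\pi_{k^*}$ is bounded away from zero near $\theta_*$.
\end{assumption}

\noindent This stands in for Assumption 10 of YBS, which asks for twice differentiable priors and for control of four derivatives of $\ell_n$. Positivity at $\theta_*$ is implicit there, as the log-prior at the maximum likelihood estimator is treated as $\mathcal{O}(1)$.

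\begin{define}
A criterion is \emph{strongly consistent} if $\hat k_n\to k^*$ w.p.~1, and \emph{weakly consistent} if $\PP(\hat k_n=k^*)\to1$.
\end{define}

\section{Consistency Properties of BIC, Evidence and AIC}
\label{sec:main}

Write $L_n(k)=\max_{\Theta_k}\Lambda_n$. Since $\Lambda_n(0)=0$, the bound \eqref{eq:env} gives
\begin{equation}
\label{eq:L}
0\le L_n(k)\le V_n\quad(k\ge k^*),\qquad L_n(k)\le V_n-c\delta^2n\quad(k<k^*).
\end{equation}

\subsection{Strong Consistency of BIC and Evidence}

\begin{theorem}
\label{th:bic}
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass:nest}, BIC is strongly consistent.
\item[(ii)] Under Assumptions \ref{ass:nest}--\ref{ass:prior}, the evidence is strongly consistent.
\end{itemize}
\end{theorem}

\begin{proof}
(i) As $L_n(k^*)\ge0$,
\[
\mathrm{BIC}_n(k)-\mathrm{BIC}_n(k^*)\ge(d_k-d_{k^*})\log n-2L_n(k).
\]
By \eqref{eq:L} and $V_n=\mathcal{O}(\log\log n)$, this tends to $+\infty$ w.p.~1 for each $k\ne k^*$.

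(ii) Integrating \eqref{eq:env} against $\pi_k$ gives
\[
\log\mathrm{Ev}_n(k)-\ell_n(0)\le
\begin{cases}
V_n-\tfrac12d_k\log n+\mathcal{O}(1),&k>k^*,\\
V_n-c\delta^2n,&k<k^*.
\end{cases}
\]
For a lower bound, apply \eqref{eq:mean} in dimension $d_{k^*}$ to $f=\Lambda_n$, at $\theta=0$ and with $t=n^{-1/2}$. For large $n$,
\[
\log\mathrm{Ev}_n(k^*)-\ell_n(0)\ge-\tfrac12d_{k^*}\log n-\frac{H_n}{2n}-\mathcal{O}(1).
\]
Hence $\mathrm{Ev}_n(k)/\mathrm{Ev}_n(k^*)\to0$ w.p.~1 for each $k\ne k^*$.
\end{proof}

\subsection{Inconsistency of AIC}

Fix $k>k^*$ and let $\lambda_n=L_n(k)-L_n(k^*)$. Then $\mathrm{AIC}_n(k)<\mathrm{AIC}_n(k^*)$ exactly when $\lambda_n>d_k-d_{k^*}$.

\begin{theorem}
\label{th:aic}
Under Assumption~\ref{ass:nest}, for every $K>0$,
\[
\liminf_n\PP(\lambda_n>K)>0,\qquad\PP(\lambda_n>K\text{ for infinitely many }n)=1 .
\]
In particular, AIC prefers $\MM_k$ to $\MM_{k^*}$ infinitely often w.p.~1, and it is not weakly consistent.
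\end{theorem}

\begin{proof}
Let $v$ be the unit vector along coordinate $d_k$. It is orthogonal to $\Theta_{k^*}$, and $\theta_n:=v/\sqrt n$ lies in $\Theta_k\cap B(r_0)$ for large $n$. Choose $\epsilon\in(0,1/2)$ with $12\kappa\epsilon\bar H<c$. Split the sample into a first block of length $N=n-M\ge n/2$ and a last block of length $M=\lfloor\epsilon n\rfloor$.

For $R>0$, let $A_n\in\FF_M$ be the event that
\[
|S_M/\sqrt n-Rv|<1,\qquad12\kappa H_M\le cn,\qquad\sup_{|\theta|\ge r_0}\Lambda_M(\theta)\le0 .
\]
The last two conditions hold with probability tending to one, by the ergodic theorem and Proposition~\ref{prop:far}. Also $S_M/\sqrt n\Rightarrow N_d(0,\epsilon\JJ)$, a law with full support. So $\PP(A_n)$ tends to some $\beta_R>0$. On $A_n$, \eqref{eq:taylor} and the third condition give
\[
\Lambda_M(\theta_n)\ge R-1-c,\qquad\Lambda_M(\theta)\le\sqrt n\,|\theta|+\tfrac14cn|\theta|^2\quad(\theta\in\Theta_{k^*}).
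\]

On $\tau^{-N}A_n$ these bounds hold for the last block. For the first block we use \eqref{eq:taylor} at $\theta_n$ and \eqref{eq:env} on $\Theta_{k^*}$. Joining the blocks by \eqref{eq:add}, we find
\begin{align*}
L_n(k)&\ge-\frac{|S_N|}{\sqrt n}-\frac{H_N}{2n}+R-1-c-2\log\kappa,\\
L_n(k^*)&\le V_N+\sup_{t\ge0}\big\{t+\tfrac14ct^2-\tfrac12ct^2\big\}+2\log\kappa=V_N+\frac1c+2\log\kappa .
\end{align*}
Thus $\lambda_n\ge R-U_n$ on $\tau^{-N}A_n$, where
\[
U_n=V_N+\frac{|S_N|}{\sqrt n}+\frac{H_N}{2n}+1+c+\frac1c+4\log\kappa .
\]
The variable $U_n$ is $\FF_N$-measurable and does not depend on $R$, and $\{U_n\}$ is tight. By \eqref{eq:cond},
\begin{equation}
\label{eq:key}
\PP(\lambda_n>K\,|\,\FF_N)\ge\kappa^{-1}\,\PP(A_n)\,\mathbf 1\{U_n<R-K\}.
\end{equation}
Choosing $R$ so that $\PP(U_n<R-K)\ge1/2$ for all large $n$, and taking expectations, proves the first claim.

For the second, let $E_s=\{\lambda_n>K\text{ for some }n\ge s\}$. By L\'evy's zero--one law, $\PP(E_s|\FF_N)\to\mathbf 1_{E_s}$ w.p.~1 as $n\to\infty$. By \eqref{eq:key}, this limit is positive, hence equal to one, a.s.\ on $\{\liminf_nU_n<R-K\}$. Tightness and Fatou's lemma give $\liminf_nU_n<\infty$ w.p.~1. Letting $R\to\infty$ through the integers shows that $\PP(E_s)=1$ for every $s$.
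\end{proof}

\subsection{General Penalties}

Let $\mathrm{IC}_n(k)=-\max_{\Theta_k}\ell_n+\mathrm{pen}_n(k)$, and write $\Delta_n(k,k')=\mathrm{pen}_n(k')-\mathrm{pen}_n(k)$.

\begin{prop}
\label{prop:gen}
Let Assumption~\ref{ass:nest} hold, and suppose that $\Delta_n(k,k')=o(n)$ for all $k<k'$.
\begin{itemize}
\item[(i)] If $\liminf_n\Delta_n(k,k')/\log\log n>4$ for all $k<k'$, then IC is strongly consistent.
\item[(ii)] If $\Delta_n(k,k')\to\infty$ for all $k<k'$, then IC is weakly consistent.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:L}, the difference $\mathrm{IC}_n(k)-\mathrm{IC}_n(k^*)$ is at least $c\delta^2n-V_n-o(n)$ for $k<k^*$, and at least $\Delta_n(k^*,k)-V_n$ for $k>k^*$. Use the a.s.\ bound on $V_n$ for (i), and tightness for (ii).
\end{proof}

\section{Conclusions and Remarks}
\label{sec:final}

Theorem~\ref{th:bic}, Theorem~\ref{th:aic} and Proposition~\ref{prop:gen} contain Propositions 9, 10 and 11 of YBS respectively. We used neither their fourth-order conditions nor their non-degeneracy Assumption 13. For BIC and the evidence, the only second-order information needed was the lower bound $\nabla^2\ell_n\succeq-H_nI$, which holds because a covariance matrix is non-negative definite. The upper bound served only for AIC.

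The likelihood may also be computed from any other initial density with values in $[\sigma^-,\sigma^+]$, such as the invariant density under $\theta$. This moves $\ell_n(\theta)$ by at most $\log\kappa$, so the three results just listed are unaffected. As in YBS, strong mixing and a non-singular $\JJ$ are assumed throughout, so selection of the number of hidden states is not covered.

\begin{rem}
The LIL for the score, Theorem 1 of YBS, played no part above. It can be recovered by the usual forgetting argument. Adding $y_{-m-1}$ to the conditioning in \eqref{eq:series} reweights the hidden path by a function of $x_{-m}$ that is at most $\kappa^2$. By Proposition~\ref{prop:hess}(i), for $j>-m$ this changes each conditional expectation of $\xi_j$ by at most $2\kappa^2\rho^{j+m-1}G(y_j)$. Using this for $j>-m/2$, and \eqref{eq:dom} for the other $j$, gives $\|h^{(m+1)}-h^{(m)}\|_2=\mathcal{O}(\rho^{m/2})$. Hence $\sum_i\|D_i-h\circ\tau^i\|_2<\infty$, and $S_n-\sum_{i<n}h\circ\tau^i$ is a.s.\ bounded.

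Also $\EE[h|y_{-j:-1}]=\lim_m\EE[h^{(m)}|y_{-j:-1}]=0$ for every $j$. So the $h\circ\tau^i$ are stationary, ergodic, square-integrable martingale increments. The LIL of \citet{stou:70} for such sequences gives $\limsup_n|(S_n)_j|/\sqrt{2n\log\log n}=\JJ_{jj}^{1/2}$ w.p.~1, for $1\le j\le d$.
\end{rem}

\end{document}
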